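\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\newcommand{\m}{\mathcal}
\newcommand{\frk}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A Direct Approach to the Gelfand Property of Some Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Carmeli's classification of the Gelfand pairs among several families of symmetric pairs of special linear, orthogonal and unitary groups over local fields of characteristic $0$. We also correct its statement in one case. Over $\RR$, multiplicity one is reduced to identities between traces and Pfaffians of matrices, by taking symbols in the Hecke algebra of $(\frk g,K)$. Over $p$-adic fields we use linear algebra and one homogeneity argument. The proof needs no group cohomology and no regularity theorem for symmetric pairs.
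\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a local field of characteristic $0$. A closed subgroup $H$ forms a \textbf{Gelfand pair} with $G$ when $\dim\Hom_H(\pi,\CC)\le 1$ for every irreducible admissible representation $\pi$ of $G$.

For several symmetric subgroups of $p$-adic general linear groups this was proved in \cite{Fli91,JR96,Guo97}, by the method of Gelfand and Kazhdan \cite{GK75}. Aizenbud and Gourevitch \cite{AG09,AG10} developed a general method, based on Harish-Chandra descent, which requires the pair to be stable and its descendants to be regular. Carmeli \cite{Car15} decided stability by means of non-abelian cohomology. Combining this with their work, with the structure theory of \cite{HW93}, and with the meromorphic continuation theorems of \cite{BD08,vdB88}, he obtained the classification below. Our purpose is to prove it directly.

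\begin{theorem}\label{thm:main}
Let $F\ne\CC$ be a local field of characteristic $0$, let $E/F$ be a quadratic extension, and let $k,l,n\ge1$.
\begin{enumerate}
\item $(SL_{k+l}(F),S(GL_k(F)\times GL_l(F)))$ is a Gelfand pair exactly when $k\ne l$.
\item $(O(p_1+p_2,q_1+q_2),O(p_1,q_1)\times O(p_2,q_2))$ is a Gelfand pair exactly when $p_1p_2q_1q_2=0$. The real unitary groups obey the same rule.
\item For non-Archimedean $F$ and non-degenerate Hermitian forms $B_1,B_2$ of positive rank, $(U(B_1\oplus B_2),U(B_1)\times U(B_2))$ is a Gelfand pair exactly when $B_1$ or $B_2$ has rank $1$.
\item $(SL_n(E),SL_n(F))$ is a Gelfand pair exactly when $n$ is odd.
\item $(SL_{2n}(F),GL_n(E)\cap SL_{2n}(F))$ is a Gelfand pair exactly when $F=\RR$.
\item $(GL_{2n}(F),GL_n(E))$ is a Gelfand pair.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
Parts (1)--(5) are \cite[Theorem 1.1]{Car15}, with one correction, and (6) is included in the final form of that theorem in \cite[\S7]{Car15}. The symmetric subgroup in (5) is denoted there by $SL_n(E)$, and the case $n=1$ is listed as a Gelfand pair for every $F$. This is false for non-Archimedean $F$. The subgroup is then the compact group of elements of norm $1$ in $E$, and it has $[N(E^\times):F^{\times2}]\ge2$ orbits on $\PP^1(F)$. So every unramified principal series has at least two independent fixed vectors. All the other assertions are proved here as stated.
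\end{remark}

\subsection{Outline of the Method}

As in \cite{Car15}, higher multiplicity comes from open $H$-orbits on a flag variety. In each case a single quadratic polynomial separates two unions of such orbits. Its positive powers are continuous, so no meromorphic continuation is needed.

The main point is multiplicity one over $\RR$. The Gelfand--Kazhdan argument works for linear functionals on the Hecke algebra of $(\frk g,K)$, and this algebra is filtered. Induction on the filtration reduces the required symmetry to a statement about invariant polynomials in two commuting matrices. These are generated by traces and Pfaffians, for which the statement is checked by hand. There is no descent, and no study of closed or nilpotent orbits.

The closest earlier idea is the Gaussian criterion of Li, Xiao and Yu \cite{LXY26}. It also appears in \cite{Ge26}, and it is applied to twisted linear periods of general linear groups in \cite{LX26}. These papers also lower degrees modulo the ideal of a moment map and then use classical invariant theory, including Pfaffians in \cite{LX26}. They treat tempered distributions on a vector space and afterwards pass to the group. Our criterion applies on the group itself. Degree arguments of this kind go back to \cite{How89}.

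For non-Archimedean $F$, in (3), (4) and (6) an anti-involution preserves every double coset. These three multiplicity one statements were known before \cite{Car15}, by \cite{AGRS10}, \cite{Ana05} and \cite{Guo97} respectively. Our proof of (4) combines the use of Hilbert's Theorem 90 in \cite{Fli91} with the use of odd order in \cite{Ana05}. For (1) we follow the homogeneity argument of Jacquet and Rallis \cite{JR96}, in a short form which allows a character of odd order. See \cite{LLX26} for another recent treatment of $p$-adic linear periods.

We quote only general facts: the description of contragredients, Clifford theory, the first fundamental theorem of invariant theory, and basic properties of $p$-adic distributions. No multiplicity one theorem, and no result of \cite{Car15}, is used.

\subsection{Structure of the Paper}

Sections \ref{sec:notation} and \ref{sec:prelim} fix notation and recall the Gelfand--Kazhdan criterion. Section \ref{sec:open} proves all the negative assertions. Sections \ref{sec:real} and \ref{sec:padic} verify the criterion for real and for non-Archimedean pairs. Section \ref{sec:final} deduces Theorem \ref{thm:main}.

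\section{Definitions and Notation}\label{sec:notation}

\begin{itemize}
\item $E=F(\iota)$ with $\iota^2=\delta\in F$, and $N(t)=t\bar t$. The normalized absolute value $|\cdot|$ of $F$ is extended to $E$. The symbol $F'$ stands for either $F$ or $E$.
\item Representations are smooth and admissible. Over $\RR$ they are Fr\'echet of moderate growth, and functionals on them are continuous. The contragredient of $\pi$ is $\tilde\pi$. We call $\pi$ \textbf{distinguished} if $\Hom_H(\pi,\CC)\ne0$.
\item Over $\RR$, both $G$ and $H$ are realized as matrix groups stable under $g\mapsto g^*=\bar g^{\,t}$. We let $K$ be the group of unitary matrices in $G$, and put $L=K\cap H$.
\item $\m R$ is the Hecke algebra of $G$. For non-Archimedean $F$ it is $C_c^\infty(G)$. Over $\RR$ it is the convolution algebra of left and right $K$-finite distributions supported on $K$; see \cite[Chapter I]{KV95}.
\item A linear functional on $\m R$ is \textbf{bi-invariant} if it is $H\times H$-invariant. Over $\RR$ this means that it is $L\times L$-invariant and vanishes on $\frk h\m R+\m R\frk h$.
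\end{itemize}

\begin{definition}
The pair $(G,H)$ has \textbf{property (GK)} if some anti-involution $\sigma$ of $G$, preserving $H$ (and $K$, over $\RR$), fixes every bi-invariant functional on $\m R$.
\end{definition}

\section{Preliminaries on Representations}\label{sec:prelim}

\subsection{The Gelfand--Kazhdan Criterion}

We recall the argument of \cite{GK75}, to show that it applies to $\m R$ over every field.

\begin{lemma}\label{lem:GK}
Assume (GK), and let $\pi$ be irreducible. If $\pi$ and $\tilde\pi$ are both distinguished, then each has a one-dimensional space of $H$-invariant functionals.
\end{lemma}

\begin{proof}
Let $V$ be the space of $\pi$, or over $\RR$ its dense subspace of $K$-finite vectors. It is a simple $\m R$-module with only scalar endomorphisms. Let $\lambda$ and $\mu$ be non-zero invariant functionals on $\pi$ and $\tilde\pi$. By admissibility $u\mu\in V$ for $u\in\m R$, and so $\m R\mu=V$. The functional $\xi(u)=\lambda(u\mu)$ is bi-invariant. Hence
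\[
u\mu=0\iff\xi(\m Ru)=0\iff\xi(\sigma(u)\m R)=0\iff\lambda(\sigma(u)V)=0.
\]
The last condition does not involve $\mu$. Thus, for any other choice $\mu'$, the map $u\mu\mapsto u\mu'$ is a well-defined endomorphism of $V$. It is a scalar, so $\mu'$ is proportional to $\mu$. Now exchange $\pi$ and $\tilde\pi$.
\end{proof}

\subsection{Contragredients}

We use two standard facts about an irreducible representation $\pi$.
\begin{itemize}
\item[(C1)] One has $\tilde\pi\cong\pi\circ\alpha$, where $\alpha(g)=g$ for an orthogonal group, $\alpha(g)=\bar g$ for the unitary group of a diagonal form, and $\alpha(g)=(g^t)^{-1}$ for $GL_n(F')$. This follows from Harish-Chandra's regularity theorem, since $\alpha(g)^{-1}$ is conjugate to $g$; see \cite[Chapter 4]{MVW87} and \cite[Theorem 8.2.1]{AG09}.
\item[(C2)] Let $G$ be a closed subgroup of $GL_n(F')$ containing $SL_n(F')$. Then $\pi$ occurs in the restriction of an irreducible representation of $GL_n(F')$. This restriction is a finite direct sum of $GL_n(F')$-conjugates of $\pi$. This is Clifford theory, as $F'^\times G$ has finite index; see \cite[\S2]{GKn82}.
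\end{itemize}

\begin{lemma}\label{lem:contra}
Property (GK) implies the Gelfand property in each of the following cases.
\begin{itemize}
\item[(a)] $(G,H)$ is one of the pairs in Theorem \ref{thm:main}(2),(3).
\item[(b)] $G$ is as in (C2), and every $GL_n(F')$-conjugate of $H^t$ is $G$-conjugate to $H$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:GK} it suffices to show that $\tilde\pi$ is distinguished whenever $\pi$ is. In (a), diagonalize both forms. Then $\alpha(H)=H$, and (C1) applies. In (b), (C1) and (C2) show that $\tilde\pi$ is a $GL_n(F')$-conjugate of $g\mapsto\pi((g^t)^{-1})$. So it has a non-zero functional invariant under a conjugate of $H^t$, and hence one invariant under $H$.
\end{proof}

\section{Open Orbits and Higher Multiplicity}\label{sec:open}

Let $G$ act on an $F'$-vector space $W$ containing a cone $\Omega$, in one of two ways.
\begin{itemize}
\item $G=SL_{2m}(F')$, $W=\Lambda^mF'^{2m}$, and $\Omega$ consists of the non-zero decomposable vectors.
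\item $G$ is the isometry group of an isotropic quadratic or Hermitian space $W$ of dimension at least $4$, and $\Omega$ consists of the non-zero isotropic vectors.
\end{itemize}
The set $\PP\Omega$ of lines in $\Omega$ is a parabolic quotient of $G$. Let $I_s$ be the representation on smooth functions $u$ on $\Omega$ with $u(tv)=|t|^su(v)$ for $t\in F'^\times$. There is a real constant $\rho$ such that integration over $\PP\Omega$ identifies $\tilde I_s$ with $I_{-\rho-s}$. The next lemma is classical, and we include the usual Poisson kernel argument.

\begin{lemma}\label{lem:irred}
$I_s$ is irreducible for all $s$ outside a countable set.
\end{lemma}

\begin{proof}
Take a maximal compact subgroup $K$ transitive on $\PP\Omega$, and a $K$-invariant norm on $W$. Then $u_s=\|\cdot\|^s$ spans $I_s^K$, and division by $u_s$ identifies $I_s$ with $C^\infty(\PP\Omega)$ as a $K$-module. Fix a $K$-isotypic component $C$. It is finite-dimensional, and the projection of $gu_s$ to $C$ is holomorphic in $s$.

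Every line $p\in\PP\Omega$ is the lowest weight space in $W$ of a split one-parameter subgroup of $G$. Going far along this subgroup, we find $g$ such that $\|g^{-1}v\|/\|v\|$ attains its minimum only in a prescribed neighbourhood of $p$. As $s\to-\infty$, the function $gu_s/u_s$, normalized to have integral $1$, concentrates in that neighbourhood. Finitely many delta functions project onto a basis of $C$. Hence the projections of the $gu_s$ span $C$ for some $s$, and so for all but countably many $s$.

Thus, outside a countable set, $u_s$ generates $I_s$ and $u_{-\rho-s}$ generates $\tilde I_s$. A proper closed subrepresentation of $I_s$ then has no $K$-fixed vector. So it is orthogonal to all translates of $u_{-\rho-s}$, and is zero.
\end{proof}

\begin{proposition}\label{prop:negative}
A pair in Theorem \ref{thm:main}(1)--(5) which violates the stated condition is not a Gelfand pair.
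\end{proposition}

\begin{proof}
Put $\nu(t)=t^2$ if $F'=F$, and $\nu(t)=N(t)$ if $F'=E$. Suppose that $f:\Omega\to F$ is continuous and $H$-invariant, that $f(tv)=\nu(t)f(v)$, and that the values of $f$ meet two cosets $C_1\ne C_2$ of $\nu(F'^\times)$ in $F^\times$. For $s>0$ the functions
\[
|f|^{s/2}\cdot 1_{C_i}(f),\qquad i=1,2,
\]
are continuous, $H$-invariant, homogeneous of degree $s$, and linearly independent. They give two independent invariant functionals on $I_{-\rho-s}$, which is irreducible for some $s>0$. It remains to exhibit $f$. Note that $\nu(F'^\times)\ne F^\times$.

In (1) with $k=l=m$, let $f(v_1\wedge\dots\wedge v_m)=\det A\det B$, where $\binom AB$ is the matrix with columns $v_i$. It takes all values in $F^\times$.

In (2) and (3), let $f(v_1+v_2)=B_1(v_1,v_1)$, where $B_1\oplus B_2$ is the form. Both $B_i$ are indefinite, or are $p$-adic Hermitian of rank at least $2$, so both represent all of $F^\times$. Choosing $B_1(v_1,v_1)=c=-B_2(v_2,v_2)$ shows that $f$ takes every value $c\in F^\times$.

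In (4) with $n=2m$, let $f(v)=\iota^m\,v\wedge\bar v\in\Lambda^{2m}E^{2m}=E$. This function is $F$-valued and non-zero, and $f(hv)=\det(h)f(v)$ for $h\in GL_n(F)$. So it takes all values in $F^\times$.

In (5), identify $F^{2n}$ with $E^n$ and let $f(v_1\wedge\dots\wedge v_n)=N(\det_E(v_1,\dots,v_n))$. It takes all values in $N(E^\times)$. For non-Archimedean $F$ this group has index $2$ in $F^\times$, while $F^{\times2}$ has index at least $4$.
\end{proof}

\section{Symbols and Real Pairs}\label{sec:real}

In this section $F=\RR$ and $H=G^\theta$. The involution $\theta$ is either complex conjugation, or conjugation by a real orthogonal matrix $J$ with $J^2=\pm1$. Put $\sigma(g)=\theta(g)^{-1}$. Let $\frk p$ be the space of Hermitian matrices in $\frk g$, with the inner product $\langle X,Y\rangle=\tr XY$.

\subsection{The Symbol Criterion}

One has $\m R\cong U(\frk g_\CC)\otimes_{U(\frk k_\CC)}R(K)$, where $R(K)$ is the space of $K$-finite functions on $K$ \cite[\S I.4]{KV95}. So $\m R$ is spanned by the elements
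\[
u=\int_K\varphi(\kappa)\,Y_1\cdots Y_d\,\delta_\kappa\,d\kappa,\qquad \varphi\in R(K),\quad Y_i\in\frk p,
\]
and is filtered by the order $d$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded space is the algebra $\m A$ of functions of $(\kappa,y)\in K\times\frk p$ which are $K$-finite in $\kappa$ and polynomial in $y$. The \textbf{symbol} of $u$ is $\varphi(\kappa)\prod_i\langle Y_i,y\rangle$.

Put $x=\kappa^{-1}y\kappa$. The rule $\delta_\kappa Y=(\Ad(\kappa)Y)\delta_\kappa$ gives the following operations on symbols.
\begin{itemize}
\item Left and right multiplication by $Y\in\frk p$ multiply the symbol by $\langle Y,y\rangle$ and $\langle Y,x\rangle$ respectively.
\item $L\times L$ acts through the substitutions $(\kappa,y)\mapsto(a\kappa b,aya^{-1})$.
\item $\sigma$ acts through the substitution $(\kappa,y)\mapsto(\sigma(\kappa),-\theta x)$, which sends $x$ to $-\theta y$.
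\end{itemize}
Let $\m I\subset\m A$ be the ideal generated by $\langle Y,y\rangle$ and $\langle Y,x\rangle$ for $Y\in\frk h\cap\frk p$. It is homogeneous and $\sigma$-stable.

\begin{proposition}\label{prop:symbol}
If $\sigma f-f\in\m I$ for every $f\in\m A^{L\times L}$, then $(G,H)$ has property (GK).
\end{proposition}

\begin{proof}
Let $\xi$ be bi-invariant with $\xi\circ\sigma=-\xi$. We show that $\xi(u)=0$ by induction on the order $d$ of $u$. Replacing $u$ by the $L\times L$-average of $(u-\sigma u)/2$ does not change $\xi(u)$. The symbol $f$ of $u$ is now invariant and satisfies $\sigma f=-f$, so $f\in\m I$. Hence $u$ lies in $\frk h\m R+\m R\frk h$ modulo elements of order less than $d$, and $\xi(u)=0$.
\end{proof}

\subsection{Invariants of Matrices}

If a compact group $U$ acts linearly on a real vector space, every $U$-finite function on an orbit is the restriction of a polynomial. Indeed, these restrictions form a dense $U$-stable subspace, which must contain each finite-dimensional isotypic component.

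Apply this to $K/L$, embedded in the space of matrices by $\kappa\mapsto r=\kappa\theta(\kappa)^{-1}$. After averaging over $L$ we see that \emph{every element of $\m A^{L\times L}$ is a polynomial in $(r,y)$ invariant under simultaneous conjugation by $L$}. Here polynomials are complex-valued and are taken in real coordinates. They are described by the first fundamental theorem.

\begin{theorem}[\cite{Pro76,ATZ95}]\label{thm:FFT}
Let $U$ be $O(n)$ or $SO(n)$ acting on real matrices, or $U(n)$ acting on complex matrices. Let $L$ be the centralizer in $U$ of finitely many matrices $A_i$. The $L$-invariant polynomials in matrices $M_j$ are generated by the traces of words $w$ in the $A_i$, the $M_j$ and their adjoints. For $U=SO(n)$ with $n$ even, one must add the coefficients of the Pfaffians $\Pf\big(\sum_wt_w(w-w^t)\big)$, where the sums are finite and the $t_w$ are indeterminates.
\end{theorem}

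The references treat $L=U$, and the general case follows at once. Given an $L$-invariant $\Phi$, consider $(uAu^{-1},M)\mapsto\Phi(u^{-1}Mu)$ for $u\in U$. This is a polynomial in $M$ whose coefficients are $U$-finite functions on the orbit of the tuple $A$. So it extends to a polynomial on tuples, which can be averaged over $U$.

From now on we compute with matrices over $\m A/\m I$. There $\theta y=-y$ and $\theta x=-x$. Since $\theta x=\theta(\kappa)^{-1}\theta(y)\theta(\kappa)$, we obtain
\begin{equation}\label{eq:relations}
\theta y=-y=-y^*,\qquad \theta r=r^{-1}=r^*,\qquad ry=yr.
\end{equation}
Moreover, $\sigma$ sends $(r,y)$ to $(\sigma(\kappa)\kappa,-\theta x)=(\kappa^{-1}r\kappa,\kappa^{-1}y\kappa)$. Therefore
\begin{equation}\label{eq:fixed}
\sigma\text{ fixes }\tr(\epsilon r^my^j),\quad m\in\ZZ,\ j\ge0,\quad\text{for every constant matrix $\epsilon$ commuting with }K.
\end{equation}
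We shall use repeatedly that the product of two anticommuting matrices has trace $0$. If $\theta=\Ad J$, then
\begin{equation}\label{eq:constant}
\tr(Jr^my^j)\text{ is constant.}
\end{equation}
Indeed, for $j>0$ it vanishes, since $y$ anticommutes with $Jr^my^{j-1}$. For $j=0$, the matrix $Jr^m$ is conjugate by a power of $r$ either to $J$ or to $rJ=\kappa J\kappa^{-1}$.

\subsection{Calculations}

\begin{proposition}\label{prop:real}
For $F=\RR$, the pairs in Theorem \ref{thm:main}(1),(2),(4),(6) which satisfy the stated conditions have property (GK).
\end{proposition}

\begin{proof}
By Proposition \ref{prop:symbol}, it suffices to check that $\sigma$ fixes, in $\m A/\m I$, the generators given by Theorem \ref{thm:FFT}.

\emph{Case (4).} Here $L=SO(n)$ with $n$ odd. The generators are the traces of words in $r,\bar r,y,\bar y$ and their transposes. By \eqref{eq:relations} each is $\pm\tr(r^my^j)$, and \eqref{eq:fixed} applies.

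\emph{Case (6).} Here $L$ is the centralizer in $O(2n)$ of a complex structure $J$. By \eqref{eq:relations} every word is $\pm r^my^j$ or $\pm Jr^my^j$. Apply \eqref{eq:fixed} and \eqref{eq:constant}.

\emph{Case (2).} By symmetry we may assume $q_1=0$. Let $\epsilon$ be the diagonal matrix of signs which defines the form. Let $J$ be $1$ on the first summand and $-1$ on the second. Then $K$ is the centralizer of $\epsilon$ in $O(n)$ or $U(n)$, and $L$ is the centralizer of $\epsilon$ and $J$. The matrix $\epsilon$ commutes with $J$ and $r$, and anticommutes with $y$. So every word is $\pm Ar^my^j$ with $A\in\{1,\epsilon,J,J\epsilon\}$. The condition $q_1=0$ says that $(1+J)(1-\epsilon)=0$, that is, $J\epsilon=1+J-\epsilon$. Again \eqref{eq:fixed} and \eqref{eq:constant} apply.

\emph{Case (1).} Here $L$ is the centralizer in $SO(k+l)$ of a diagonal involution $J$ of trace $k-l$. The traces are treated as in case (6). We show that the Pfaffians vanish.

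Put $S=(J+rJ)/2$ and $D=(J-rJ)/2$. The matrices $S,D,y$ are symmetric and anticommute in pairs, and $S^2+D^2=1$. Every word is a polynomial in them. Hence it is a combination of the symmetric matrices $1,S,D,y$ and the skew-symmetric matrices $SD,yS,yD,ySD$, with coefficients in $\CC[D^2,y^2]$. These coefficients are symmetric and commute with $S,D,y$. Thus we must consider
\[
M=a\,SD+b\,yS+c\,yD+d\,ySD,
\]
where $a,b,c,d$ are polynomials in $D^2$ and $y^2$ with coefficients in $\CC[t_w]$. Add a new indeterminate $t_0$ to $a$, which can later be set to $0$. Then the constant term $a_0$ of $a$ is monic in $t_0$, and so it is not a zero divisor in $(\m A/\m I)[t_0,t_w]$.

The anticommutation relations give
\begin{align*}
SM+MS&=-2c\,ySD-2d\,S^2yD,\\
yM+My&=2a\,ySD+2d\,y^2SD,\\
ySM-MyS&=2a\,S^2yD-2c\,y^2SD.
\end{align*}
Hence $X=aS+cy+d\,yS$ satisfies $XM+MX^t=0$. Differentiating the identity $\Pf(gMg^t)=\det(g)\Pf M$ in the direction $X$, we get $\tr(X)\Pf M=0$.

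It remains to compute $\tr X$. The term $d\,yS$ has trace $0$, and so does $cy$, which anticommutes with the invertible matrix $J$. Every term of $(a-a_0)S$ is $D$ or $y$ times a matrix anticommuting with it, and so has trace $0$. Therefore $\tr X=a_0\tr S=(k-l)a_0$. Since $k\ne l$, we conclude that $\Pf M=0$.
\end{proof}

\section{Double Cosets and Non-Archimedean Pairs}\label{sec:padic}

In this section $F$ is non-Archimedean.

\subsection{Preliminaries on Distributions and Linear Algebra}

Let $\Gamma$ be the group of $F$-points of a linear algebraic group acting on a variety. Let $Z$ be a locally closed $\Gamma$-stable set of $F$-points, and let $\psi$ be a character of $\Gamma$ of finite order. We use the following facts about $(\Gamma,\psi)$-equivariant distributions; see \cite[\S6]{BZ76} and \cite[\S\S1.4--1.5]{Ber84}.
\begin{itemize}
\item[(D1)] If $Z$ carries a non-zero one, then so does some orbit. On an orbit it is a smooth measure, unique up to a scalar, and $\psi$ is trivial on the stabilizers (because modular characters are positive).
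\item[(D2)] If $Z$ carries a non-zero one, then so does some fibre of any given invariant polynomial map on $Z$.
\item[(D3)] Suppose that $Z\to\Gamma/\Gamma'$ is continuous and equivariant, with $\Gamma$ and $\Gamma'$ unimodular. Then they correspond bijectively to the $(\Gamma',\psi)$-equivariant distributions on the fibre over the base point.
\end{itemize}
Apply (D1) to $(H\times H)\rtimes\langle\sigma\rangle$ and its sign character. It shows that (GK) holds whenever an algebraic anti-involution $\sigma$ preserves every double coset.

Let $\gamma\in\{1,\delta\}$. If $J_1,J_2\in\End(V)$ have square $\gamma$, then $S=(J_1+J_2)/2$ and $D=(J_1-J_2)/2$ anticommute, and $S^2+D^2=\gamma$. Exchanging $J_1$ and $J_2$ replaces $D$ by $-D$. The Fitting decomposition of $V$ for either of $S,D$, into an invertible and a nilpotent part, is preserved by the other.

\begin{lemma}\label{lem:linear}
Let $A\in\End(V)$ be nilpotent.
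\begin{itemize}
\item[(a)] Suppose that $C$ anticommutes with $A$ and $A^2+C^2=\gamma$. Then $J=(1-A^2/\gamma)^{-1/2}C$ anticommutes with $A$, $J^2=\gamma$, and $\tr J=\tr C$.
\item[(b)] Suppose that $J$ anticommutes with $A$ and $J^2=\gamma$. If $\gamma=1$, then $A$ has a Jordan basis of $J$-eigenvectors. If $\gamma=\delta$, then $A$ is antilinear over $E=F[J]$ and has a Jordan basis over $E$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the root is a finite binomial series in $A^2$, which commutes with $C$, and $\tr(A^{2j}C)=0$ for $j>0$. For (b), construct a Jordan basis as usual from complements to $\ker A^{j-1}+A\ker A^{j+1}$ in $\ker A^j$. These spaces are $J$-stable and $J$ is semisimple, so the complements can be chosen $J$-stable.
\end{proof}

\subsection{Pairs with Symmetric Double Cosets}

Put $G_1=\{g\in GL_n(E):N(\det g)=1\}$.

\begin{proposition}\label{prop:cosets}
Property (GK) holds for the pair in Theorem \ref{thm:main}(3) if $B_1$ has rank $1$, for $(G_1,SL_n(F))$ if $n$ is odd, and for $(GL_{2n}(F),GL_n(E))$.
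\end{proposition}

\begin{proof}
\emph{The unitary pair.} Let $v$ span the space of $B_1$. Write $gv=av+w$ and $g^{-1}v=\bar av+w'$, with $w,w'$ in the space of $B_2$. For $g\notin H$, the vectors $w$ and $w'$ are non-zero, and $B_2(w,w)=(1-a\bar a)B_1(v,v)=B_2(w',w')$. By Witt's theorem some $h\in H$ maps $av$ to $\bar av$ and $w$ to $w'$. Then $ghg$ fixes $v$, so $g^{-1}\in HgH$.

\emph{The pair $(G_1,SL_n(F))$.} Let $n=2m-1$ and $g\in G_1$. Put $r=g\bar g^{-1}$, and choose $\lambda\in E^\times$ such that $u=\lambda+\bar\lambda r$ is invertible. As $\bar r=r^{-1}$, we have $\bar u=r^{-1}u$. So $h=u^{-1}g$ and $z=u\bar u$ lie in $GL_n(F)$, and $z$ commutes with $u$. Hence
\[
\bar g^{-1}=h^{-1}z^{-1}u=(h^{-1}z^{-m})\;g\;(h^{-1}z^{m-1}).
\]
Since $\det z=N(\det u)=(\det h)^{-2}$, the outer factors have determinants $(\det h)^n$ and $(\det h)^{-n}$. Moving the scalar $\det h$ from the first to the last puts both in $H$. So $\bar g^{-1}\in HgH$.

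\emph{The pair $(GL_{2n}(F),GL_n(E))$.} Here $H$ is the centralizer of some $J_1$ with $J_1^2=\delta$. Put $J_2=gJ_1g^{-1}$. To prove $g^{-1}\in HgH$ it suffices to conjugate $(J_1,J_2)$ to $(J_2,J_1)$, that is, $(S,D)$ to $(S,-D)$. On the part of $V$ where $S$ is invertible, conjugate by $S$. On the nilpotent part, Lemma \ref{lem:linear} gives $D=(1-S^2/\delta)^{1/2}J$ and a Jordan basis of $S$ over $F[J]$. Galois conjugation of the coordinates in this basis commutes with $S$ and anticommutes with $J$, as required.
\end{proof}

\subsection{The Linear Pair}

For $c\in\{0,1\}$ put
\[
Z_c(V)=\{(S,D)\in\End(V)^2: SD=-DS,\ D^2+cS^2=1,\ \tr D=0\},
\]
and let $\phi(S,D)=(S,-D)$. The group $GL(V)$ acts by conjugation. The following is the key result of \cite{JR96}, with a character added.

\begin{proposition}\label{prop:JR}
Let $\chi$ be a character of $F^\times$ of odd order. Then every $(GL(V),\chi\circ\det)$-equivariant distribution on $Z_c(V)$ is $\phi$-invariant.
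\end{proposition}

\begin{proof}
Call an equivariant distribution \emph{odd} if $\phi$ acts on it by $-1$. We show by induction on $\dim V$ that odd distributions vanish. The case $V=0$ is trivial.

\emph{Step 1: odd distributions are supported where $S$ is nilpotent.} If $S$ is invertible, the element $(S,\phi)$ of $GL(V)\times\langle\phi\rangle$ fixes $(S,D)$. Our character takes the value $-\chi(\det S)^{\pm1}\ne1$ on it. By (D1), no invariant locally closed set of such pairs carries a non-zero odd distribution.

In general, by (D2), we may fix the characteristic polynomial of a non-nilpotent $S$. By (D3) we may then fix its Fitting decomposition $V=V'\oplus V''$, where $S$ is invertible on $V'\ne0$. As $D$ has trace $0$ on $V'$, we obtain a distribution on a product $Z'\times Z''$ of closed subsets of $Z_c(V')$ and $Z_c(V'')$. It is equivariant under $GL(V')\times GL(V'')$. The involution $\phi$ of the first factor fixes it, by the previous paragraph. That of the second factor fixes it by induction. So it vanishes if it is odd.

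\emph{Step 2: linearization.} By Lemma \ref{lem:linear}(a), the map $(S,D)\mapsto(S,(1-S^2)^{-1/2}D)$ identifies the nilpotent loci of $Z_1(V)$ and $Z_0(V)$, compatibly with $GL(V)$ and $\phi$. So we may assume $c=0$. By (D3) we may fix the involution $D$ of trace $0$. Let $M$ be its centralizer in $GL(V)$, and write $\End(V)=\frk m\oplus\frk q$, where $\frk q=\{S:SD=-DS\}$.

Odd distributions now form a space $\m E$ of distributions on $\frk q$. It is defined by equivariance under a group which contains $M$ and acts by conjugations, hence preserves the form $\tr(SS')$. So $\m E$ is stable under dilations and under the Fourier transform. By Step 1 its elements are supported on the nilpotent cone. This cone has finitely many $M$-orbits by Lemma \ref{lem:linear}(b), so $\m E$ is finite-dimensional.

\emph{Step 3: homogeneity.} Fix $t\in F$ with $|t|>1$. If $\m E\ne0$, it contains $\xi\ne0$ with $\xi(f(t^{-2}\,\cdot))=\beta\xi(f)$ for all test functions $f$. The Fourier transform of $\xi$ has eigenvalue $|t|^{2\dim\frk q}/\beta$. It therefore suffices to prove that every eigenvalue satisfies $|\beta|<|t|^{\dim\frk q}$.

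Let the $M$-orbit of $e$ be open in the support of $\xi$, so that $\xi$ restricts to a non-zero smooth measure on it. Take a Jordan basis of $e$ consisting of $D$-eigenvectors. Let $h\in\frk m$ be the neutral element, diagonal in this basis, of the standard $\frk{sl}_2$-triple through $e$. The map $t^2\Ad(t^{-h})$ fixes $e$, and acts on the tangent space $\frk m/\frk m_e$ of the orbit by $\Ad(t^{-h})$. Hence $|\beta|=|t|^\tau$, where $\tau=\tr(\ad h|\frk m_e)$.

Let $m_j$ and $q_j$ be the multiplicities of the eigenvalue $j$ of $\ad h$ on $\frk m$ and on $\frk q$. They are even functions of $j$. By the theory of $\frk{sl}_2$, the multiplicity of $j$ on $\frk m_e$ is $m_j-q_{j+2}$ for $j\ge0$, and is $0$ otherwise. Thus
\[
\tau=\sum_{j\ge0}j(m_j-q_{j+2})=\dim\frk q-q_0-q_1+\frac12\sum_{j\in\ZZ}|j|(m_j-q_j).
\]
Let $(\lambda_a,\varepsilon_a)$ be the eigenvalues of $(h,D)$ on the basis vectors. Since $\sum_a\varepsilon_a=0$ and $|\lambda-\lambda'|=\int_\RR(1_{\lambda\le u}-1_{\lambda'\le u})^2du$, the last term equals
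\[
\frac12\sum_{a,b}\varepsilon_a\varepsilon_b|\lambda_a-\lambda_b|=-\int_\RR\Big(\sum_{\lambda_a\le u}\varepsilon_a\Big)^2du\le0.
\]
If it vanishes, then both signs $\varepsilon_a$ occur in each eigenspace of $h$, and so $q_0>0$. In either case $\tau<\dim\frk q$.
\end{proof}

\begin{proposition}\label{prop:linear}
For $k\ne l$, the pair in Theorem \ref{thm:main}(1) has property (GK).
\end{proposition}

\begin{proof}
Let $V=F^{k+l}$ and $\sigma(g)=g^{-1}$. The space $X=G/H$ consists of the involutions of $V$ of trace $k-l$, so $X\times X$ is a closed subset of $Z_1(V)$. Bi-invariant distributions on $G$ correspond to $SL(V)$-invariant distributions on $X\times X$, and $\sigma$ corresponds to $\phi$. As $GL(V)/F^\times SL(V)$ is finite and abelian, such a distribution is a sum of $(GL(V),\chi\circ\det)$-equivariant ones, with $\chi$ of finite order. By Proposition \ref{prop:JR} it is enough to show that each $\chi$ which occurs has odd order.

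By (D1), $\chi\circ\det$ is trivial on the stabilizer of some $(S,D)\in X\times X$. On the part of $V$ where $D$ is invertible, $S$ has trace $0$. On the nilpotent part, Lemma \ref{lem:linear}(a) therefore gives $S=(1-D^2)^{1/2}J$, with an involution $J$ of trace $k-l\ne0$. Take a Jordan basis of $D$ on this part, consisting of $J$-eigenvectors. Blocks of even size contribute $0$ to $\tr J$, so some block has odd size $d$. It is a direct summand of $V$ for both $S$ and $D$. Scalars on this summand lie in the stabilizer, and so $\chi^d=1$.
\end{proof}

\section{Verification of the Gelfand Property}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stated conditions are necessary by Proposition \ref{prop:negative}. Assume that they hold.

In (1), (2), (3) and (6), Propositions \ref{prop:real}, \ref{prop:cosets} and \ref{prop:linear} give (GK). Lemma \ref{lem:contra}(a) then proves (2) and (3). Lemma \ref{lem:contra}(b) proves (1), since $H^t=H$ and $GL_{k+l}(F)=G\cdot(GL_k(F)\times GL_l(F))$. It also proves (6), since there $H$ is the centralizer of a matrix, and every matrix is conjugate to its transpose.

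In (4) we have $H^t=H$. For $F=\RR$, apply Proposition \ref{prop:real} and Lemma \ref{lem:contra}(b), noting that $GL_n(\CC)=\CC^\times SL_n(\CC)$. Now let $F$ be non-Archimedean. Since $n$ is odd, $N(E^\times)=N(E^\times)^nF^{\times2}$, so that $GL_n(E)=G_1\cdot E^\times\cdot GL_n(F)$. The last two factors normalize $H$. By Proposition \ref{prop:cosets} and Lemma \ref{lem:contra}(b), $(G_1,H)$ is a Gelfand pair. By (C2), every irreducible representation of $SL_n(E)$ is a direct summand of the restriction of an irreducible representation of $G_1$. So $(SL_n(E),H)$ is a Gelfand pair as well.

Finally, consider (5) with $F=\RR$. Extend an irreducible representation $\pi$ of $SL_{2n}(\RR)$ trivially to $SL_{2n}(\RR)\times\RR_{>0}$. By (C2) it is then a direct summand of the restriction of an irreducible representation $\Pi$ of $GL_{2n}(\RR)$. Since $GL_n(\CC)=H\times\RR_{>0}$, the space $\Hom_H(\pi,\CC)$ embeds in $\Hom_{GL_n(\CC)}(\Pi,\CC)$. The latter has dimension at most $1$ by (6).
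\end{proof}

\end{document}
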